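\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of effective decorrelation]{A short proof of effective decorrelation of Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorem that two distinct Hecke eigenforms of large weight decorrelate at an effective rate. The weak subconvexity bound that is needed is proved here by one integration by parts, and the analysis of incomplete Eisenstein series is replaced by the substitution $z\mapsto-1/z$. The argument also gives better exponents than the original one.
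\end{abstract}

\maketitle

\section{Introduction}

Quantum chaos asks how eigenfunctions spread over a surface in the high energy limit. For Hecke--Maass cusp forms on the modular surface, the quantum unique ergodicity (QUE) conjecture of Rudnick--Sarnak \cite{RS} predicts that the mass equidistributes. This was proved by Lindenstrauss \cite{Lin} and Soundararajan \cite{SouQUE}. Effective rates were found very recently by Huang, Thorner, and Zenz, independently; see \cite{Huang2,Zenz}. While QUE is a statement about diagonal matrix elements, Zelditch \cite{Zel} showed that it also forces the decay of matrix elements close to the diagonal.

For holomorphic Hecke eigenforms of growing weight, mass equidistribution is due to Holowinsky and Soundararajan \cite{Hol,HS,Sou}. Lester, Matom\"aki, and Radziwi{\l\l} \cite{LMR}, building on notes of Iwaniec \cite{Iw}, made the dependence on the test function explicit. Off-diagonal matrix elements were studied by Constantinescu \cite{Con} and by Huang \cite{Huang}, whose bound is explicit in the test function. Wattanawanichkul \cite{Watt} later improved Huang's rate and extended the result to squarefree level.

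The purpose of this paper is to give a simpler proof of Huang's theorem.

\subsection{Effective decorrelation}

Write $\Gamma=\SL(2,\mathbb Z)$ and $\mathbb X=\Gamma\backslash\mathbb H$. We use the measure $\mathrm d\mu=y^{-2}\dd x\dd y$, the associated inner product $\langle\cdot,\cdot\rangle$, and the fundamental domain $\mathcal F=\{z=x+iy\in\mathbb H:|x|\le 1/2,\ |z|\ge1\}$. Denote by $H_k$ an orthonormal basis of Hecke eigenforms for the cusp forms of weight $k$ on $\Gamma$. For $f,g\in H_k$ put $F=y^{k/2}f$ and $G=y^{k/2}g$.

\begin{theorem}\label{thm:main}
Suppose that $k$ is large, that $f,g\in H_k$ are distinct, and that $1\le M\le\log k$. If $\psi\in\mathcal C_c^\infty(\mathbb X)$ satisfies
\begin{equation}\label{eq:psi}
 y^{a+b}\,\partial_x^a\partial_y^b\,\psi(z)\ll M^{a+b}\qquad(z\in\mathcal F,\ a,b\ge0,\ a+b\le4),
\end{equation}
then
\[
 \langle\psi F,G\rangle\ll_\varepsilon M^{17/16}(\log k)^{-1/64+\varepsilon}.
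\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Huang}. There the bound is $M^{5/3}(\log k)^{-\delta+\varepsilon}$ with $\delta=1.19\times10^{-41}$, condition \eqref{eq:psi} is assumed for all $a,b$, and the support of $\psi$ is restricted. In level one the bound of \cite{Watt} is $M^4(\log k)^{-\delta+\varepsilon}$ with $\delta=7/2-2\sqrt3=0.0358\ldots$, which is stronger than ours in $k$ and weaker in $M$.
\end{remark}

\subsection{Ideas of the proof}

We keep the strategy of Holowinsky--Soundararajan. One bound for $\langle\psi F,G\rangle$ comes from $L$-functions and another from the sieve. They are combined prime by prime, as in \cite{Iw,LMR,Huang}. Each of the two bounds had a long step, and we replace both steps.

The first is a weak subconvexity bound for $L(s)=L(s,f\times g\times\phi)$ that is uniform in the Maass form $\phi$. Huang takes it from Soundararajan--Thorner \cite{ST}, where it rests on a log-free zero density estimate, and he uses Soundararajan's theorem \cite{Sou} for the continuous spectrum. Wattanawanichkul instead proves a uniform version of the theory in \cite{Sou} of slowly varying mean values of multiplicative functions. We use none of these results. Put $\sigma=1+1/\log k$. The quotient $L(s)/L(2\sigma-s)$ is comparable to $L(1/2)$ at the central point, and it has modulus \emph{exactly one} on the line $\Re s=\sigma$. On that line the gamma factor oscillates like $k^{2s}$. Integrating by parts therefore gains $\log k$, and costs only an average of $|L'/L|$, which is at most about $(\log k)^{1/2}$. Cusp forms and Eisenstein series are treated at the same time. Dividing by a zero-free function of the same boundary modulus is a classical device, closely related to the Jensen formula used by Heath-Brown \cite{HB} and in \cite{ST}. Gaining a logarithm at the price of a mean square of $L'/L$ is familiar from Hal\'asz's method \cite{Hal} and from \cite{Sou}.

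The second step concerns the constant Fourier coefficient of $F\overline G$, which the sieve does not control. In \cite{Hol,LMR,Huang} it is handled with an auxiliary incomplete Eisenstein series, bounds for $K$-Bessel functions, and a further estimate for $L$-functions on the critical line. We argue directly. The sieve says that $F\overline G$ is nearly a function of $\Im z$ alone. By modularity it is then also nearly a function of $\Im(-1/z)$ alone, and so it is nearly constant. The comparison with low horocycles that this involves is in the spirit of \cite{Hol}. We also subtract the mean of $\psi$ before unfolding, as is done in \cite{Zenz}.

Besides the standard theory of automorphic forms and their $L$-functions, we quote Watson's formula, the lower bound \eqref{eq:HS} for $L(1,\sym^2f)$, and the sieve bound \eqref{eq:sieve} for general multiplicative functions. All three are also inputs in \cite{Huang}.

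\subsection{Plan for this paper}

The quoted results are stated in \S\ref{sec:prelim}. The bound from $L$-functions is proved in \S\ref{sec:S} and the bound from the sieve in \S\ref{sec:H}. Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}.

\medskip
\textbf{Notation.}
From now on $f,g,M,\psi$ are as in Theorem \ref{thm:main}. The small number $\varepsilon>0$ may change from line to line, and $k$ is large in terms of $\varepsilon$. (For bounded $k$ the theorem is trivial.) Implied constants may depend on $\varepsilon$ and on the constants in \eqref{eq:psi}. We write $\tau$ for the divisor function, $\Lambda$ for the von Mangoldt function, and $e(x)=e^{2\pi ix}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphic forms}

A general reference is \cite[Chapters 5, 14, 15]{IK}. With $L_f=L(1,\sym^2f)$, we have
\begin{equation}\label{eq:Fourier}
 f(z)=a_f(1)\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}2}e(nz),\qquad
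 |a_f(1)|^2=\frac{2\pi^2(4\pi)^{k-1}}{\Gamma(k)L_f}.
\end{equation}
The function $\lambda_f$ is real and multiplicative, and $|\lambda_f|\le\tau$ by Deligne \cite{Del}. Since $\lambda_f(p^2)=\lambda_f(p)^2-1$, the bound \cite[Lemma 2]{HS} reads
\begin{equation}\label{eq:HS}
 L_f^{-1}\ll(\log\log k)^3\exp\Big(\sum_{p\le k}\frac{1-\lambda_f(p)^2}{p}\Big).
\end{equation}
If $\lambda_1,\lambda_2$ are multiplicative with $|\lambda_i|\le\tau$, then for large $x$ and $1\le\ell\le x$,
\begin{equation}\label{eq:sieve}
 \sum_{n\le x}|\lambda_1(n)\lambda_2(n+\ell)|\ll\tau(\ell)\,x(\log x)^\varepsilon
 \exp\Big(\sum_{p\le x}\frac{|\lambda_1(p)|+|\lambda_2(p)|-2}{p}\Big).
\end{equation}
This is \cite[Theorem 1.2]{Hol} together with Mertens' theorem.

The letter $\phi$ will denote either a member of an orthonormal basis of Hecke--Maass cusp forms, of either parity, or an Eisenstein series $E(\cdot,1/2+it)$. In both cases $\Delta\phi=(1/4+t^2)\phi$ with $t$ real, where $\Delta=-y^2(\partial_x^2+\partial_y^2)$. We put $T=2+|t|$. We write $\int\dd\phi$ for the sum over the cusp forms plus $\frac1{4\pi}\int_{\mathbb R}\dd t$ over the Eisenstein series. Weyl's law gives $\int_{T\le X}\dd\phi\ll X^2$.

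Let $\alpha_p^{\pm1}$ be the Satake parameters of $\phi$, so that $\alpha_p=p^{it}$ in the Eisenstein case. Put $c_\phi(p^j)=\alpha_p^j+\alpha_p^{-j}$, and define $c_f,c_g$ in the same way. These numbers are real. They satisfy $|c_f|,|c_g|\le2$ and $|c_\phi(n)|\le2n^{7/64}$ \cite[Appendix 2]{Kim}; any exponent below $1/2$ would do for us. We also need the standard bound
\begin{equation}\label{eq:RS}
 \sum_n\frac{\Lambda(n)c_\phi(n)^2}{n^{1+\eta}}\ll\frac1\eta+\log T\qquad(0<\eta\le1).
\end{equation}
This is clear for Eisenstein series. For a cusp form the sum is $-\frac{L'}{L}(1+\eta,\phi\times\phi)$. By Rankin--Selberg theory, the function
\[
 \xi(s)=s(s-1)\pi^{-2s}\Gamma(\tfrac s2)^2\Gamma(\tfrac s2+it)\Gamma(\tfrac s2-it)L(s,\phi\times\phi)=\xi(1-s)
\]
is entire of order one and has no zeros in $\Re s>1$. Its Hadamard product gives $\frac{\xi'}{\xi}(1+\eta)\ge0$, and \eqref{eq:RS} follows from Stirling's formula.

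\subsection{Watson's formula}

For $\Re s>1$ the triple product $L$-function is
\[
 L(s)=L(s,f\times g\times\phi)=\exp\Big(\sum_{n\ge2}\frac{\Lambda(n)c_f(n)c_g(n)c_\phi(n)}{n^s\log n}\Big).
\]
The series converges absolutely by \eqref{eq:RS}, and the pointwise bounds above give
\begin{equation}\label{eq:32}
 |L(s)|\asymp1\qquad(\Re s\ge3/2).
\end{equation}
The gamma factor is
\[
 L_\infty(s)=(2\pi)^{-4s}\prod_\pm\Gamma(s+k-1\pm it)\,\Gamma(s\pm it).
\]
Since $f\ne g$, the product $L_\infty(s)L(s)$ is entire, bounded in vertical strips, and invariant up to sign under $s\mapsto1-s$. For cuspidal $\phi$ see \cite{Ram}. In the Eisenstein case $L(s)=\prod_\pm L(s\pm it,f\times g)$, and these facts are classical.

Watson's formula \cite[Theorem 3]{Wat} for cusp forms, and Rankin--Selberg unfolding for Eisenstein series, give
\[
 |\langle\phi F,G\rangle|^2\ll\frac{|\Gamma(k-\frac12+it)|^2}{\Gamma(k)^2}\cdot\frac{|L(1/2)|}{L_fL_gL_\phi},
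\]
where $L_\phi$ is $L(1,\sym^2\phi)$ or $|\zeta(1+2it)|^2$ respectively. In both cases $L_\phi\gg(\log T)^{-2}$; for cusp forms see \cite{HL} and its appendix. As $|\Gamma(k-\frac12+it)|\le\Gamma(k-\frac12)$, we obtain
\begin{equation}\label{eq:Watson}
 |\langle\phi F,G\rangle|^2\ll\frac{T^\varepsilon\,|L(1/2)|}{kL_fL_g}.
\end{equation}

\section{Soundararajan's approach}\label{sec:S}

We begin with weak subconvexity. Put $Q=T(1+T/k)$, so that the analytic conductor of $L(s)$ has size $(kQ)^4$.

\begin{lemma}\label{lem:weak}
For every $\phi$ we have $L(1/2)\ll kQ^{1+\varepsilon}(\log k)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\sigma=1+1/\log k$ and
\[
 B(s)=\frac{L_\infty(s)L(s)}{L_\infty(1/2)\,L(2\sigma-s)\,L(2\sigma-1+s)}.
\]
For $1-\sigma\le\Re s\le\sigma$, both $2\sigma-s$ and $2\sigma-1+s$ have real part at least $\sigma$. Hence $B$ is holomorphic and bounded in this strip. Moreover $B(1-s)=\pm B(s)$, and $|B(1/2)|\asymp|L(1/2)|$ by \eqref{eq:32}. The residue theorem gives
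\[
 B(1/2)=\frac{1\pm1}{2\pi i}\int_{(\sigma)}B(s)\,\frac{e^{(s-1/2)^2}}{s-1/2}\dd s.
\]
For $s=\sigma+iv$ we have $L(2\sigma-s)=\overline{L(s)}$ and $k^{2s-1}=e^2k^{1+2iv}$. Therefore
\begin{equation}\label{eq:osc}
 L(1/2)\ll k\,\Big|\int_{\mathbb R}k^{2iv}\,U(v)\,W(\sigma+iv)\dd v\Big|,
\end{equation}
where
\[
 U(v)=\frac{L(\sigma+iv)}{\overline{L(\sigma+iv)}},\qquad
 W(s)=k^{1-2s}\,\frac{L_\infty(s)}{L_\infty(1/2)}\cdot\frac{e^{(s-1/2)^2}}{(s-1/2)\,L(2\sigma-1+s)}.
\]
Clearly $|U(v)|=1$ and $|U'(v)|\le2|\frac{L'}{L}(\sigma+iv)|$.

To bound $W$, note that integrating $\frac{\Gamma'}{\Gamma}(z)=\log z+O(1)$ gives
\[
 \frac{\Gamma(z+a+iv)}{\Gamma(z)}\ll|z|^ae^{O(|v|)}\qquad(\Re z\ge1/2,\ 0\le a\le1).
\]
Thus $k^{1-2s}L_\infty(s)/L_\infty(1/2)\ll Q^{2\Re s-1}e^{O(|\Im s|)}$ for $1/2\le\Re s\le3/2$. With \eqref{eq:32}, this shows that $W(s)\ll Q^{1+\varepsilon}e^{-(\Im s)^2/2}$ for $|\Re s-1|\le\varepsilon/2$. By Cauchy's estimate, both $W$ and $W'$ are $O(Q^{1+\varepsilon}e^{-v^2/4})$ at $\sigma+iv$. Integrating by parts once in \eqref{eq:osc}, we get
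\begin{equation}\label{eq:parts}
 L(1/2)\ll\frac{kQ^{1+\varepsilon}}{\log k}\int_{\mathbb R}\Big(1+\Big|\frac{L'}{L}(\sigma+iv)\Big|\Big)e^{-v^2/4}\dd v.
\end{equation}

Put $b(n)=c_f(n)c_g(n)c_\phi(n)n^{1-\sigma}$. Expanding the square,
\[
 \int_{\mathbb R}\Big|\frac{L'}{L}(\sigma+iv)\Big|^2e^{-v^2/4}\dd v
 =2\sqrt\pi\sum_{m,n}\frac{\Lambda(m)\Lambda(n)}{mn}\,b(m)b(n)\,e^{-\log^2(m/n)}.
\]
We have $2|b(m)b(n)|\le b(m)^2+b(n)^2$, and Chebyshev's estimate gives
$\sum_m\frac{\Lambda(m)}{m}e^{-\log^2(m/n)}\ll1$ uniformly in $n$. By \eqref{eq:RS}, the mean square is therefore
\[
 \ll\sum_n\frac{\Lambda(n)c_\phi(n)^2}{n^{2\sigma-1}}\ll\log k+\log T.
\]
The lemma follows on applying the Cauchy--Schwarz inequality in \eqref{eq:parts}.
\end{proof}

Since the lemma holds for all $t$, the spectral expansion needs no truncation.

\begin{proposition}\label{prop:S}
We have
\[
 \langle\psi F,G\rangle\ll M^{3/2}(\log k)^\varepsilon
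 \exp\Big(\sum_{p\le k}\frac{(\frac34-\lambda_f(p)^2)+(\frac34-\lambda_g(p)^2)}{2p}\Big).
\]
\end{proposition}

\begin{proof}
As $\langle F,G\rangle=0$, Parseval's identity gives $\langle\psi F,G\rangle=\int\langle\psi,\phi\rangle\langle\phi F,G\rangle\dd\phi$. It also gives, by \eqref{eq:psi},
\[
 \int(1+T/M)^8\,|\langle\psi,\phi\rangle|^2\dd\phi\ll\|(1+M^{-2}\Delta)^2\psi\|_2^2\ll1.
\]
Now apply Cauchy--Schwarz, then \eqref{eq:Watson} and Lemma \ref{lem:weak} with $Q\le T(1+T/M)$:
\[
 |\langle\psi F,G\rangle|^2\ll\int\frac{|\langle\phi F,G\rangle|^2}{(1+T/M)^8}\dd\phi
 \ll\frac{(\log k)^{-1/2}}{L_fL_g}\int\frac{T^{1+\varepsilon}}{(1+T/M)^6}\dd\phi.
\]
The last integral is $O(M^{3+\varepsilon})$ by Weyl's law. We conclude by \eqref{eq:HS}, Mertens' theorem, and $M\le\log k$.
\end{proof}

\section{Holowinsky's approach}\label{sec:H}

The function $R=F\overline G$ is $\Gamma$-invariant. Write $R(x+iy)=\sum_{m\in\mathbb Z}R_m(y)e(mx)$, and put
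\[
 P=\exp\Big(-\sum_{p\le k}\frac{(|\lambda_f(p)|-1)^2+(|\lambda_g(p)|-1)^2}{2p}\Big).
\]
Deligne's bound shows that $P\gg1/\log k$. We first apply the sieve to the coefficients $R_m$.

\begin{lemma}\label{lem:coeff}
For $k^{-1/2}\le r\le k^{1/2}$ we have
\[
 r\int_r^\infty|R_m(y)|\frac{\mathrm dy}{y^2}\ll
 \begin{cases}\tau(|m|)\,P\,(\log k)^\varepsilon&\text{if }m\ne0,\\ (\log k)^5&\text{if }m=0.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Fourier},
\[
 R_m(y)=a_f(1)\overline{a_g(1)}\sum_{n_1-n_2=m}\lambda_f(n_1)\lambda_g(n_2)(n_1n_2)^{\frac{k-1}2}y^ke^{-2\pi(n_1+n_2)y}.
\]
Put $N=n_1+n_2$ and $X=k/r$. Since $\sqrt{n_1n_2}\le N/2$,
\begin{align*}
 (4\pi)^{k-1}(n_1n_2)^{\frac{k-1}2}\int_r^\infty y^{k-2}e^{-2\pi Ny}\dd y
 &\le\int_{Nr}^\infty u^{k-2}e^{-u}\dd u\\
 &\le\Gamma(k-1)\min(1,X^2/N^2).
\end{align*}
The second bound in the minimum comes from inserting the factor $(u/Nr)^2\ge1$. Hence
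\[
 r\int_r^\infty|R_m(y)|\frac{\mathrm dy}{y^2}\ll\sum_{j\ge0}\frac{4^{-j}S_m(2^jX)}{X\sqrt{L_fL_g}},\qquad
 S_m(x)=\sum_{\substack{n_1-n_2=m\\ n_1+n_2\le x}}|\lambda_f(n_1)\lambda_g(n_2)|.
\]
Let $m\ne0$ and $x=2^jX$. The sum $S_m(x)$ is empty unless $|m|\le x$, and then \eqref{eq:sieve} applies. Since $k^{1/2}\le X\le k^{3/2}$, replacing $\log x$ by $\log k$ and $p\le x$ by $p\le k$ in \eqref{eq:sieve} costs a factor $O((1+j)^3)$. With \eqref{eq:HS} we get
\[
 \frac{S_m(2^jX)}{X\sqrt{L_fL_g}}\ll2^j(1+j)^3\,\tau(|m|)\,P\,(\log k)^\varepsilon,
\]
and it remains to sum over $j$. For $m=0$ we use instead $S_0(x)\le\sum_{n\le x}\tau(n)^2\ll x(\log x)^3$, and the consequence $(L_fL_g)^{-1/2}\ll(\log k)^2$ of \eqref{eq:HS}.
\end{proof}

We shall sum over $m$ by means of the elementary bound
\begin{equation}\label{eq:tau}
 \sum_{m\ge1}\tau(m)\min(1,Z^2/m^2)\ll Z\log(2+Z)\qquad(Z>0).
\end{equation}
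The next lemma uses modularity to show that $R_0$ is nearly constant.

\begin{lemma}\label{lem:const}
Let $h$ be smooth and supported in $[1/2,2]$, with $\int h(y)\dd y=0$ and $h^{(j)}\ll M^j$ for $0\le j\le2$. Then for $1/2\le Y\le(\log k)^6$,
\[
 \int_0^\infty h(y)R_0(Yy)\dd y\ll YMP(\log k)^\varepsilon.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $w$ supported in $[1/8,1/4]$ with integral $1$, and put
\[
 \Phi_1(z)=h(y)\,w\Big(\frac y{|z|^2}\Big)\frac{|x|y^3}{|z|^4},\qquad
 \Phi_2(z)=\Phi_1(-1/z)=w(y)\,h\Big(\frac y{|z|^2}\Big)\frac{|x|y^3}{|z|^4}.
\]
Both are supported in the fixed compact set $\{1/8\le y\le|x|,\ |z|\le4\}$. So they are smooth, with $\Phi_i\ll1$ and $\partial_x^2\Phi_i\ll M^2$. The substitution $v=y/(x^2+y^2)$ shows that
\begin{equation}\label{eq:means}
 \begin{split}
 \int_{\mathbb R}\Phi_1(x+iy)\dd x&=y^2h(y)\int_0^{1/y}w(v)\dd v=y^2h(y),\\
 \int_{\mathbb R}\Phi_2(x+iy)\dd x&=y^2w(y)\int_0^{1/y}h(v)\dd v=0.
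 \end{split}
\end{equation}
Since $R(-Y/z)=R(z/Y)$, the change of variables $z\mapsto-1/z$ gives
\begin{equation}\label{eq:flip}
 \int_{\mathbb H}\Phi_1(z)R(Yz)\dd\mu=\int_{\mathbb H}\Phi_2(z)R(z/Y)\dd\mu.
\end{equation}
Insert the Fourier expansion of $R(rz)$ on both sides, with $r=Y$ and $r=1/Y$ respectively. By \eqref{eq:means}, the term $m=0$ contributes $\int h(y)R_0(Yy)\dd y$ on the left and nothing on the right. For $m\ne0$, estimating trivially or integrating by parts twice gives
\[
 \int_{\mathbb R}\Phi_i(x+iy)e(mrx)\dd x\ll\min\Big(1,\frac{M^2}{m^2r^2}\Big).
\]
Also $\int_{1/8}^\infty|R_m(ry)|y^{-2}\dd y\ll\tau(|m|)P(\log k)^\varepsilon$ by Lemma \ref{lem:coeff}. By \eqref{eq:tau}, the terms $m\ne0$ on either side of \eqref{eq:flip} contribute $O(r^{-1}MP(\log k)^\varepsilon)$. As $r^{-1}\ll Y$, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:H}
We have $\langle\psi F,G\rangle\ll MP(\log k)^\varepsilon$.
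\end{proposition}

\begin{proof}
We unfold with a partition of unity. Fix a smooth function $\kappa\ge0$ with $\kappa(y)=0$ for $y\le1/2$ and $\kappa(y)=1$ for $y\ge\sqrt3/2$. Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma$, and put
\[
 \Psi(z)=\frac{\kappa(y)}{\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\kappa(\Im\gamma z)}\Big(\psi(z)-\frac3\pi\langle\psi,1\rangle\Big)=\sum_{m\in\mathbb Z}\Psi_m(y)e(mx).
\]
The denominator is smooth, $\Gamma$-invariant, at least $1$, and equal to $1$ for $y\ge2$. The function $\Psi$ vanishes for $y\le1/2$. It satisfies the bounds \eqref{eq:psi} on all of $\mathbb H$, because the compact box $|x|\le1/2$, $1/2\le y\le2$ is covered by finitely many translates of $\mathcal F$. Moreover $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma z)=\psi(z)-\frac3\pi\langle\psi,1\rangle$, which has mean zero on $\mathbb X$. Unfolding, and using $\langle F,G\rangle=0$, we find that
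\[
 \langle\psi F,G\rangle=\sum_{m\in\mathbb Z}\int_{1/2}^\infty\Psi_{-m}(y)R_m(y)\frac{\mathrm dy}{y^2},\qquad
 \int_0^\infty\Psi_0(y)\frac{\mathrm dy}{y^2}=0.
\]
For $m\ne0$ we have $\Psi_m(y)\ll\min(1,M^2/m^2)$. These terms contribute $O(MP(\log k)^\varepsilon)$, by Lemma \ref{lem:coeff} and \eqref{eq:tau}.

For $m=0$ we cut $\Psi_0(y)/y^2$ into dyadic pieces of integral zero. Let
\[
 A(y)=\int_0^y\Psi_0(u)\frac{\mathrm du}{u^2}=-\int_y^\infty\Psi_0(u)\frac{\mathrm du}{u^2}.
\]
Then $A$ vanishes for $y\le1/2$, and we have $A(y)\ll1/y$ and $A^{(j+1)}(y)\ll M^jy^{-j-2}$ for $0\le j\le2$. Fix a smooth $\omega$ supported in $[1/2,2]$ with $\sum_{n\in\mathbb Z}\omega(y/2^n)=1$ for $y>0$. For $Y=\frac12,1,2,4,\dots$ put
\[
 h_Y(y)=Y\frac{\mathrm d}{\mathrm dy}\big(\omega(y)A(Yy)\big).
\]
Each $h_Y$ satisfies the hypotheses of Lemma \ref{lem:const}, uniformly in $Y$. Also $\Psi_0(y)/y^2=A'(y)=\sum_YY^{-2}h_Y(y/Y)$, so that
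\[
 \int_0^\infty\Psi_0(y)R_0(y)\frac{\mathrm dy}{y^2}=\sum_Y\frac1Y\int_0^\infty h_Y(y)R_0(Yy)\dd y.
\]
There are $O(\log\log k)$ terms with $Y\le(\log k)^6$, and each is $O(MP(\log k)^\varepsilon)$ by Lemma \ref{lem:const}. By Lemma \ref{lem:coeff}, the remaining terms contribute
\[
 \ll\int_{\frac12(\log k)^6}^\infty|R_0(y)|\frac{\mathrm dy}{y^2}\ll\frac1{\log k}\ll P.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the geometric mean of the bounds in Propositions \ref{prop:S} and \ref{prop:H}, with weights $1/8$ and $7/8$. For every real $\lambda$,
\[
 \tfrac18\big(\tfrac34-\lambda^2\big)-\tfrac78(\lambda-1)^2=-\tfrac1{64}-\big(\lambda-\tfrac78\big)^2\le-\tfrac1{64}.
\]
Applying this with $\lambda=|\lambda_f(p)|$ and with $\lambda=|\lambda_g(p)|$, we obtain
\[
 \langle\psi F,G\rangle\ll M^{\frac3{16}+\frac78}(\log k)^\varepsilon\exp\Big(-\frac1{64}\sum_{p\le k}\frac1p\Big)\ll M^{17/16}(\log k)^{-1/64+\varepsilon}.\qedhere
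\]
\end{proof}

\end{document}
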